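\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{R_{\mathrm{menu}}}
\newcommand{\Ro}{R_{\mathrm{one}}}
\newcommand{\Rf}{R_{\mathrm{full}}}
\newcommand{\Rs}{R_{\mathrm{SDP}}}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Mon}{\mathrm{Mon}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{How to Sell Data for High-Dimensional Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data is often bought to guide a decision that is itself high-dimensional, such as a route, a portfolio, or a fitted model. In the information pricing model of Bergemann, Bonatti and Smolin, the known general algorithms handle many states or many actions, but not both.

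We show that selling the whole dataset at a single price, which earns a $1/n$ fraction of the optimal revenue from $n$ buyer types, has the best guarantee achievable in polynomial time unless $\mathrm P=\mathrm{NP}$. This holds for buyers who merely solve a shortest-path problem, whether the states are listed explicitly or drawn from a standard Gaussian. Given only a best-response oracle, $2^{\Theta(|\Omega|)}$ queries are necessary and sufficient for small constant additive error on a state space $\Omega$. We then show that squared loss removes this barrier far beyond Gaussian data. For every log-concave prior, with vector-valued actions, any dimension and any number of types, (a) the optimal revenue is within a universal constant of the Gaussian semidefinite program of Li, Ravi, Singh, Yi and Zhang, and (b) a menu with this guarantee can be computed in polynomial time from conditional samples of the prior. The proof uses the slicing theorem of convex geometry.
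\end{abstract}

\section{Introduction}

Suppose that the owner of a dataset wishes to sell it to buyers who have different, privately known uses for it. Bergemann, Bonatti and Smolin \cite{BBS} model this as follows. The data is a \textbf{state} $\omega\in\Omega$. A buyer, who has one of $n$ \textbf{types}, must choose an \textbf{action} $a\in\mathcal A$ whose payoff depends on the state. The seller posts a menu of statistical \textbf{experiments}, each with a price. Offering the entire state at the best single price always earns a $1/n$ fraction of the optimal revenue, and in some markets it earns essentially no more \cite{LRSYZ}. The algorithmic task is to recover the rest.

There are two general algorithms for large instances. Cai and Velegkas \cite{CV} allow arbitrarily many actions, provided that best responses can be computed and the number of states is constant. Li, Ravi, Singh, Yi and Zhang \cite{LRSYZ} allow arbitrarily many states, provided that the prior can be sampled and the actions can be listed. The main applications fit neither description:
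\begin{itemize}
\item \emph{Routing:} Both papers use the sale of traffic data as an example. There are many traffic patterns, and there are exponentially many routes.
\item \emph{Portfolios and model fitting:} An investor chooses a vector of holdings, and a learner chooses a vector of parameters. A grid on such actions has size exponential in their dimension.
\end{itemize}
In these applications the prior is easy to sample and best responses are easy to compute. It is therefore natural to ask whether the two algorithms can be combined. There is some evidence that they can: under a Gaussian prior and squared loss, a semidefinite program (SDP) finds the optimal menu \cite{LRSYZ}. That work leaves open whether its Gaussian results extend to other priors, even in a weaker form.

\subsection{Main Contributions}

We answer both questions.

\medskip\noindent
\textbf{1. The Limit of Efficient Data Pricing:} The two algorithms cannot be combined, and the guarantee of the single price cannot be improved.
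\begin{quote}
\textbf{Theorems \ref{thm:hard} and \ref{thm:gauss} (Informal).} \emph{For every $n\ge2$ and $\varepsilon>0$, it is NP-hard to approximate the optimal revenue from $n$ types of shortest-path buyers to a factor better than $(1+\varepsilon)/n$. This is so when the states are listed explicitly, and also when the prior is a standard Gaussian.}
\end{quote}
There is also no additive approximation scheme, even for two types. Without any complexity assumption, Theorem \ref{thm:query} shows that the number of best-response queries needed is $2^{\Theta(|\Omega|)}$.

\medskip\noindent
\textbf{2. High-Dimensional Log-Concave Data:} By Theorem \ref{thm:gauss}, a Gaussian prior does not make pricing tractable. We show that under squared loss it is also unnecessary, up to a constant factor.
\begin{quote}
\textbf{Theorem \ref{thm:round} and Corollary \ref{cor:lc} (Informal).} \emph{Under squared loss with vector-valued actions, every log-concave prior yields at least a universal constant fraction of the revenue of the Gaussian prior with the same covariance, which is the largest possible. Such a menu can be computed from conditional samples in time polynomial in the dimension and the number of types.}
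\end{quote}
A recently announced entropy inequality makes the constant $1/13$. The revenue bound also holds for subgaussian priors. Some condition is needed, since for general priors the SDP can overestimate the revenue by a factor of $n$. Table \ref{tab} compares these results with earlier ones.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Paper}&\textbf{States}&\textbf{Actions}&\textbf{Result}\\\midrule
\cite{CV}&listed&listed&optimal, polynomial time\\
\cite{CV}&listed&best-response oracle&error $\varepsilon$, time $\mathrm{poly}(n)(|\Omega|/\varepsilon)^{O(|\Omega|^2)}$\\
\cite{LRSYZ}&sampled&listed&error $\varepsilon$, polynomial time\\
\cite{LRSYZ}&Gaussian&scalars, squared loss&optimal, polynomial time\\\midrule
This paper&listed or Gaussian&paths&NP-hard to beat ratio $1/n$\\
This paper&listed&best-response oracle&$2^{\Theta(|\Omega|)}$ queries for small fixed $\varepsilon$\\
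This paper&log-concave&vectors, squared loss&constant ratio, polynomial time*\\\bottomrule
\end{tabular}
\caption{Earlier and new guarantees. Errors are additive. *Uses a conditional sampling oracle.}
\label{tab}
\end{table}

After reviewing related work, we set up the model in Section \ref{sec:prelim}. Section \ref{sec:hard} proves the hardness results, Section \ref{sec:lc} treats squared loss, and Section \ref{sec:conc} concludes.

\subsection{Related Literature}

\textbf{Information Pricing:} The closest works are \cite{CV,LRSYZ}. The NP-hardness result in \cite{CV} concerns buyers whose own decision problem is intractable. Ours holds when that problem is easy. Wu et al.\ \cite{Wu} prove hardness in a different model, in which buyers may combine purchases. Conditions under which a single price is exactly or approximately optimal are studied in \cite{BCVZ,KSY}.

\textbf{Monopoly Pricing:} For ordinary goods, strong inapproximability is known for one buyer with a combinatorial valuation \cite{CDW,CW}. In our problem the seller may offer any experiment, and the valuations must arise from a decision problem.

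\textbf{Information Design:} Persuasion is hard when the receiver chooses a path \cite{FS}. In routing games it is NP-hard to improve on the guarantee of full revelation \cite{BCKS}. Those designers care about the actions taken, whereas our seller cares only about payments.

\textbf{Squared Loss:} Linear signals are optimal for quadratic persuasion under a Gaussian prior \cite{Tam}. Noisy linear statistics are optimal for selling Gaussian or elliptical data \cite{SR,LRSYZ}. For other priors, \cite{LRSYZ} proves that the SDP is an upper bound. We prove the matching lower bound, up to a constant, for log-concave and subgaussian priors.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}
Type $i\in[n]$ has probability $f_i$, prior $\mu^i$, and utility $u^i(\omega,a)$. The types share a utility in \cite{BBS,CV} and share a prior in \cite{LRSYZ}. We prove hardness in both versions.

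An experiment $E$ sends a signal $s$ drawn from a distribution $\pi(\cdot\mid\omega)$. Its \emph{gain} to type $i$ is
\[
g(E,i)=\E\Big[\max_a\E[u^i(\omega,a)\mid s]\Big]-\max_a\E[u^i(\omega,a)],\qquad\omega\sim\mu^i .
\]
The seller commits to a menu of experiments with nonnegative prices. The buyer purchases at most one, so as to maximize gain minus price.

\subsection{The Revenue Maximization Problem}
Call prices $t^1,\dots,t^n\ge0$ \emph{feasible} for a table of numbers $(g_{ij})$ if
\[
g_{ii}-t^i\ \ge\ \max\{0,\ g_{ij}-t^j\}\qquad\text{for all }i,j .
\]
A \emph{direct menu} consists of experiments $E^1,\dots,E^n$ and prices feasible for $g_{ij}=g(E^j,i)$. Any menu becomes direct when each item is labeled by the types that choose it, where buying nothing counts as a free uninformative experiment.

Let $\Rm$ be the supremum of $\sum_if_it^i$ over direct menus. Let $\Ro$ be the best revenue from selling full information at one price. Let $\Rf$ be the gain from full information, averaged over types. Posting the gain of the type that contributes most to $\Rf$ shows that
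\begin{equation}\label{eq:chain}
\Rf/n\le\Ro\le\Rm\le\Rf .
\end{equation}

\subsection{Two Pricing Lemmas}
For weights $0<w_1<\dots<w_n\le\frac12$, define the surplus and the monopoly revenue
\[
\Sur=\sum_if_iw_i,\qquad\Mon=\max_j\,w_j\sum_{i\ge j}f_i .
\]
As in \cite{LRSYZ}, we use \emph{geometric weights} $w_i=\Lambda^{i-n}/2$ and $f_i\propto\Lambda^{-i}$ for a large integer $\Lambda$. All the products $f_iw_i$ are then equal, so
\begin{equation}\label{eq:geo}
\frac{\Mon}{\Sur}\le\frac{\Lambda}{\Lambda-1}\cdot\frac1n .
\end{equation}
The next two facts are standard (see \cite{Mye} and \cite{CV}, respectively).

\begin{lemma}\label{lem:one}
If $t$ is feasible for $g_{ij}=w_iq_j$, where $q_j\in[0,\bar q]$, then $\sum_if_it^i\le\bar q\,\Mon$.
\end{lemma}
\begin{proof}
Put $q_0=t^0=0$. Adding the two constraints between consecutive types gives $q_i\ge q_{i-1}$. Also $t^i-t^{i-1}\le w_i(q_i-q_{i-1})$. Multiply this by $\sum_{l\ge i}f_l$ and sum over $i$.
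\end{proof}

\begin{lemma}\label{lem:disc}
Let $t$ be feasible for $(g_{ij})$, let $|g'_{ij}-g_{ij}|\le\zeta_i$, and let $\lambda\in(0,1)$. Under gains $g'$ and prices $(1-\lambda)t$, every optimal choice of type $i$ costs at least $(1-\lambda)t^i-2\zeta_i/\lambda$.
\end{lemma}
\begin{proof}
Treat buying nothing as an item with gain and price zero. If $i$ chooses $j$, then $g_{ij}-(1-\lambda)t^j\ge g_{ii}-(1-\lambda)t^i-2\zeta_i$. Adding $g_{ii}-t^i\ge g_{ij}-t^j$ gives $t^j\ge t^i-2\zeta_i/\lambda$.
\end{proof}

\section{Hardness for Large Action Spaces}\label{sec:hard}

An \emph{explicit routing instance} consists of a directed acyclic network with one origin and one destination, a list of states, a nonnegative travel time for each arc in each state, and the type probabilities and priors. Every type minimizes expected travel time. A best response is one shortest-path computation.

\begin{theorem}\label{thm:hard}
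Fix $n\ge2$ and $\varepsilon>0$. Among explicit routing instances with $n$ types and $\Ro\le(1+\varepsilon)\Rf/n$, it is NP-hard to distinguish
\[
\Rm=\Rf\qquad\text{from}\qquad\Rm=\Ro .
\]
The same holds when $n$ grows polynomially with the size of the network. Moreover, for two types and utilities in $[0,1]$, it is NP-hard to estimate $\Rm$ within some absolute additive constant.
\end{theorem}

The revenue of an explicitly listed menu can be computed by shortest paths. So, unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always finds such a menu that beats the single price, even when promised that the full surplus can be extracted. The theorem also covers direct menus implemented by a randomized procedure with bounded prices, as in \cite{LRSYZ}. For fixed $n$, averaging the prices over many runs would distinguish the two cases and give $\mathrm{NP}\subseteq\mathrm{BPP}$.

In a \emph{Gaussian routing instance}, all types have the prior $\mathcal N(0,I_d)$, and the travel times are affine functions of the state. A type is an origin together with a cost per unit of time.

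\begin{theorem}\label{thm:gauss}
Fix $n\ge2$ and $\varepsilon\in(0,1)$. Given a Gaussian routing instance with $n$ types and a number $R>0$, it is NP-hard to distinguish $\Rm\ge R$ from $\Rm\le(1+\varepsilon)R/n$.
\end{theorem}

In the \emph{oracle model}, the states and priors are listed and utilities lie in $[0,1]$. The only access to the actions is a query that specifies a type and a belief, and returns an optimal action with its utility in every state.

\begin{theorem}\label{thm:query}
In the oracle model, for $\varepsilon\le1/2$, a direct menu with revenue at least $\Rm-\varepsilon$ can be found with $\mathrm{poly}(n)\,(1/\varepsilon)^{O(|\Omega|)}$ queries and one linear program of that size. Conversely, an algorithm that returns a direct menu with revenue above $\Rm-1/32$ with probability $2/3$ needs $2^{\Omega(|\Omega|)}$ queries, even for two types with a common utility.
\end{theorem}

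All three lower bounds divide the actions into \emph{safe} and \emph{risky} ones. When only safe actions matter, the types rank experiments identically and a single price is optimal. The seller can discriminate only by finding a belief under which a risky action beats every safe one. Such a belief is easy to recognize but hard to find. The following construction turns one partition into such beliefs into a product for every type.

Let $\nu$ be the uniform distribution on a finite set $\Omega_0$. Let $\mathcal S$ and $\mathcal R$ be finite sets of safe and risky actions, with losses $\ell(\omega,a)\in[0,2]$ on $\Omega_0$. Assume that all safe actions have the same mean loss $\gamma\in(0,1]$, and that in each state some safe action has loss zero. Add \emph{closure states} $z_1,\dots,z_n$, in which safe actions lose $0$ and risky actions lose $n$. Give every type the utility $-\ell$, and give type $i$ the prior
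\[
\mu^i=w_i\,\nu+\frac{1-w_i}{n-1}\sum_{j\ne i}\delta_{z_j}.
\]

\begin{lemma}\label{lem:closure}
In this market, $\Rf=\gamma\,\Sur$ and $\Ro=\gamma\,\Mon$. Furthermore:
\begin{enumerate}
\item[(a)] If every risky action is weakly dominated on $\Omega_0$ by a safe action, then $\Rm=\Ro$.
\item[(b)] Suppose $\Omega_0$ can be partitioned into cells such that, on each cell, some risky action has loss zero and every safe action has mean loss $\gamma$. Then $\Rm=\Rf$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
By \cite{Pet}, there is $\gamma_0\in(0,1/3]$ for which it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a $\gamma_0$ fraction of the edges monochromatic. Take such a graph, with arbitrarily oriented edge set $F$ and $|F|\ge2$. Let $k=\lceil\gamma_0|F|\rceil<|F|$.

The network has two parallel parts. The risky part is an entry arc followed, for each vertex $x$ of the graph, by three parallel arcs $(x,1),(x,2),(x,3)$. Its paths are the 3-colorings. The safe part is a grid with nodes $(j,l)$, running from $(0,0)$ to $(|F|,k)$. From $(j-1,l)$ one may move to $(j,l)$, or \emph{select} the $j$th edge and move to $(j,l+1)$. Its paths are the $k$-subsets of $F$.

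Let $\Omega_0$ consist of the triples $(xy,c,c')$, where $xy\in F$ and $c\ne c'$ are colors. In this state, the following arcs take one unit of time: the arcs of $x$ other than $(x,c)$, the arcs of $y$ other than $(y,c')$, and the safe arcs that select $xy$. In a closure state the entry arc takes time $n$. All other travel times are zero. This is a market of the form above, with $\gamma=k/|F|$.

Suppose every coloring has at least $k$ monochromatic edges. If $xy$ is monochromatic under a coloring, then that coloring loses at least $1$ in every state $(xy,c,c')$. It is therefore dominated by a safe path that selects $k$ of its monochromatic edges. Lemma \ref{lem:closure}(a) gives $\Rm=\Ro$.

Suppose instead that $\chi$ is a proper coloring. We use the symmetry of the colors, as in \cite{FHKS}. For each of the six permutations $\sigma$ of the colors, form the cell
\[
\{(xy,\sigma\chi(x),\sigma\chi(y)):xy\in F\}.
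\]
Exactly one permutation maps a given ordered pair of distinct colors to another, so these cells partition $\Omega_0$. On the cell of $\sigma$, the path $\sigma\chi$ has loss zero. Each edge occurs once in the cell, so every safe path has mean loss $\gamma$ there. Lemma \ref{lem:closure}(b) gives $\Rm=\Rf$.

Geometric weights and \eqref{eq:geo} give the stated ratio, and the construction takes time polynomial in $n$ and the size of the graph. For the additive claim, take $w=(\frac14,\frac12)$, $f=(\frac12,\frac12)$ and the utility $1-\ell/2$. Then $\Sur-\Mon=1/8$, so $\Rf-\Ro=\gamma/16\ge\gamma_0/16$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:closure}: All or Nothing}
Without information, type $i$ loses $w_i\gamma\le1/2$ from any safe action and at least $n/2$ from any risky action. With full information it loses nothing. This gives the values of $\Rf$ and $\Ro$.

In case (a), the domination extends to the closure states, so the risky actions can be deleted. Safe actions lose nothing in closure states. Hence $g(E,i)=w_iq(E)$, where $q(E)\in[0,\gamma]$ is the gain from $E$ under the prior $\nu$. Lemma \ref{lem:one} gives $\Rm\le\gamma\,\Mon$.

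In case (b), define $E^i$ as follows. In a state of $\Omega_0$, it announces the cell containing the state. In state $z_i$, it announces a random cell $C$, chosen with probability $\nu(C)$. In the other closure states, it announces ``closed.''

Type $i$ gives $z_i$ probability zero, so it loses nothing after any signal of $E^i$. Thus $g(E^i,i)=w_i\gamma$. Now let $j\ne i$. If type $j$ responds to the signal $C$ with a safe action, this signal contributes $\nu(C)w_j\gamma\le\nu(C)/2$ to its expected loss. If it responds with a risky action, the state $z_i$ alone contributes
\[
\nu(C)\cdot\frac{1-w_j}{n-1}\cdot n\ \ge\ \frac{\nu(C)}2 .
\]
Its optimal expected loss therefore remains $w_j\gamma$, and $g(E^i,j)=0$. The prices $t^i=w_i\gamma$ are feasible and earn $\Rf$. \qed

\subsection{Proof of Theorem \ref{thm:gauss}: Gaussian Priors}
A label cover instance is a biregular bipartite graph $(U,U',F)$ with a map $\phi_{uv}:\Sigma'\to\Sigma$ on each edge. Labelings $x\in\Sigma^U$ and $y\in(\Sigma')^{U'}$ satisfy the edge $uv$ if $\phi_{uv}(y_v)=x_u$. For every fixed integer $k>4$ and suitable constant alphabets, it is NP-hard to distinguish \emph{yes} instances, where some labelings satisfy all edges, from \emph{no} instances, where no labelings satisfy more than a $k^{-2}$ fraction \cite{ALMSS,Raz,Fei}.

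Let $\Top_l$ denote the largest sum of at most $l$ entries of a vector. For nonnegative $p\in\R^{U\times\Sigma}$, define
\begin{align*}
\mathsf R(p)&=\frac1{|F|}\sum_{v\in U'}\max_{y_v\in\Sigma'}\sum_{u:\,uv\in F}p_{u,\phi_{uv}(y_v)},\\
\mathsf S(p)&=\frac1{k|U|}\sum_{u\in U}\Top_k(p_{u,\cdot})+\frac1{|U|}\Top_{\lfloor|U|/k\rfloor}\Big(\big(\max_\sigma p_{u,\sigma}\big)_{u\in U}\Big).
\end{align*}
Always $\mathsf S(p)\le(1+1/k)\|p\|_\infty$. If $p$ has at most one nonzero entry for each $u$, then $\mathsf S(p)\le(2/k)\|p\|_\infty$.

We claim that $\mathsf R\le\mathsf S$ in a no instance. Fix $y$ attaining $\mathsf R(p)$, and let $z_{u,\sigma}$ be the fraction of the edges $uv$ at $u$ with $\phi_{uv}(y_v)=\sigma$. By regularity, $\mathsf R(p)=|U|^{-1}\sum_{u,\sigma}z_{u,\sigma}p_{u,\sigma}$. The average of $\max_\sigma z_{u,\sigma}$ over $u$ is the largest fraction of edges satisfiable together with $y$, so it is at most $k^{-2}$. Thus at most $|U|/k$ vertices have $\max_\sigma z_{u,\sigma}>1/k$, and the second term of $\mathsf S$ covers them. At any other vertex, $kz_{u,\cdot}$ has entries in $[0,1]$ that sum to $k$. So $\sum_\sigma z_{u,\sigma}p_{u,\sigma}\le\Top_k(p_{u,\cdot})/k$, and the first term covers that vertex.

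\medskip\noindent\textbf{The Network.} Both functions are longest-path values of acyclic networks of polynomial size, in which each arc length is a nonnegative multiple of a coordinate of $p$. Indeed, sums are series compositions, maxima are parallel compositions, and $\Top_l$ is a selection grid as in the proof of Theorem \ref{thm:hard}, with an exit after any number of selections up to $l$.

Let $r=k^2n|U||\Sigma|$. Replace each arc of length $c\,p_{u,\sigma}$ by $r$ consecutive pairs of parallel arcs, of lengths $\pm c\,\omega_{u,\sigma,l}/r$ for $l\in[r]$. If $\omega$ has posterior mean $m$, the largest expected path lengths are now $\mathsf R(p(m))$ and $\mathsf S(p(m))$, where
\[
p(m)_{u,\sigma}=\frac1r\sum_{l=1}^r|m_{u,\sigma,l}| .
\]
Let the state consist of $n$ independent standard Gaussian blocks $\omega^1,\dots,\omega^n$. Each block has its own risky and safe network, and all of these end at a common destination. Connect the origin of type $i$ to the $i$th risky network and to all $n$ safe networks. Give type $i$ the cost $w_i$ per unit of time.

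The travel time of an arc is the increase of a fixed potential along it, minus its length. The potential adds the same constant to all paths from a given origin, and it can be chosen to make all mean travel times positive. Since the prior mean is zero,
\[
g(E,i)=w_i\,\E\max\Big\{\mathsf R(p(m^i)),\ \max_j\mathsf S(p(m^j))\Big\},\qquad m=\E[\omega\mid s].
\]

\medskip\noindent\textbf{The Gap.} Let $c_0=\sqrt{2/\pi}$. Each of the $n|U||\Sigma|$ numbers $p(\omega^j)_{u,\sigma}$ has mean $c_0$ and variance at most $c_0^2/r$. Bounding the largest deviation by the Euclidean norm of all the deviations gives
\[
\E\max_j\|p(\omega^j)\|_\infty\le c_0(1+1/k).
\]
In a no instance the risky term can be dropped, so $g(E,i)=w_iq(E)$. The function $q$ is maximized by full information, where it is at most $c_0(1+1/k)^2$. By Lemma \ref{lem:one}, $\Rm\le c_0(1+1/k)^2\,\Mon$.

In a yes instance with satisfying labelings $(x,y)$, let $E^i$ reveal the coordinates $\omega^i_{u,x_u,l}$ for all $u$ and $l$. Using $y$ in the definition of $\mathsf R$ gives $g(E^i,i)\ge w_ic_0$. A type $j\ne i$ can use this information only in the $i$th safe network, so $g(E^i,j)\le4w_jc_0/k$. The prices $t^i=w_ic_0(1-4/k)$ are therefore feasible, and $\Rm\ge c_0(1-4/k)\,\Sur$. Geometric weights with large $\Lambda$ and $k$ complete the proof. \qed

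\subsection{Proof of Theorem \ref{thm:query}: Query Complexity}
\textbf{Lower Bound.} Use the market of Lemma \ref{lem:closure} with $w=(\frac14,\frac12)$, $f=(\frac12,\frac12)$, utility $1-\ell/2$, and $\Omega_0=[N]\times\{\pm1\}$ for even $N$. A safe action is a set $S\subseteq[N]$ of size $N/2$, and it loses $\mathbf 1[u\in S]$ in state $(u,c)$. Thus $\gamma=1/2$ and $\Rf-\Ro=1/32$.

The \emph{null} instance has no risky actions, so $\Rm=\Ro$. The \emph{planted} instance has two, with losses $1\mp c\,x_u$, for a uniformly random $x\in\{\pm1\}^N$. The cells $\{c=x_u\}$ and $\{c=-x_u\}$ show that it has $\Rm=\Rf$. Both oracles break ties in favor of safe actions, by the same fixed rule.

Fix a queried belief $p$. Put $p_u=p(u,1)+p(u,-1)$ and $d_u=p(u,1)-p(u,-1)$. The best safe action loses $\sum_up_u-\Top_{N/2}((p_u)_u)$. A risky action loses at least $\sum_up_u-|\langle x,d\rangle|$. So the two oracles can differ only if
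\[
|\langle x,d\rangle|>\Top_{N/2}((p_u)_u)\ge\Top_{N/2}(|d|).
\]
Let $a$ be the $(N/2)$th largest of the $|d_u|$, and let $d'$ be $d$ clipped to $[-a,a]$. Since $\|d-d'\|_1=\Top_{N/2}(|d|)-Na/2$, the display forces $|\langle x,d'\rangle|>Na/2$. This is impossible if $a=0$. Otherwise it has probability at most $2e^{-N/8}$, by Hoeffding's inequality.

Run an algorithm with $q$ queries on both instances with the same random bits. Its queries on the null instance do not depend on $x$, so the runs differ with probability at most $2qe^{-N/8}$. A correct output has $\sum_if_it^i\le\Ro$ on the null instance and $\sum_if_it^i>\Ro$ on the planted one. The runs must therefore differ with probability at least $1/3$, which gives $q\ge e^{N/8}/6$.

\medskip\noindent\textbf{Upper Bound.} We sparsify posteriors, following \cite{Mix}. Now let $N=|\Omega|$. Identify an experiment with the law of the posterior $p$ that it induces from the uniform prior. These are exactly the laws whose mean is uniform. Type $i$ obtains expected utility $\E\,v_i(p)$, where
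\[
v_i(p)=N\max_a\sum_\omega p(\omega)\mu^i(\omega)u^i(\omega,a)
\]
can be evaluated with one query.

Replace $p$ by the empirical distribution $\hat p$ of $k=N\lceil64/\varepsilon^4\rceil$ draws from $p$. This preserves the mean, so it defines an experiment. Moreover, $\E|\hat p(\omega)-p(\omega)|\le(\E\,p(\omega)/k)^{1/2}=(Nk)^{-1/2}$. Every gain therefore changes by at most $\sqrt{N/k}\le\varepsilon^2/8$.

By Lemma \ref{lem:disc} with $\lambda=\varepsilon/2$, restricting posteriors to have coordinates in $\frac1k\mathbb Z$ costs at most $\varepsilon$ in revenue. There are at most $(e(1+k/N))^N$ such posteriors, including the uniform one. Gains are linear in the probabilities assigned to them, so the best restricted direct menu solves a linear program. \qed

\section{Pricing High-dimensional Log-concave Data}\label{sec:lc}

We now let all types share a prior $\mu$ on $\R^d$, and give type $i$ the utility $-\|\Theta_i\omega-a\|^2$. The matrix $\Theta_i$ is arbitrary, and the action $a$ is a vector. Completing the square shows that this includes unconstrained mean-variance portfolio choice with a fixed risk matrix. After an affine change of variables, $\mu$ is \emph{isotropic}: it has mean zero and covariance $I$.

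Let $Q_i=\Theta_i^\top\Theta_i$ and $M(E)=\Cov(\E[\omega\mid s])$. The law of total variance gives $g(E,i)=\langle Q_i,M(E)\rangle$ and $0\preceq M(E)\preceq I$. Hence $\Rm$ is at most
\begin{equation}\label{eq:sdp}
\Rs=\max\Big\{\sum_if_it^i\ :\ 0\preceq V_i\preceq I,\ \ t\text{ is feasible for }g_{ij}=\langle Q_i,V_j\rangle\Big\}.
\end{equation}
This is the program of \cite{LRSYZ}, where each $Q_i$ has rank one. It is exact for the Gaussian prior, because the signal $V^{1/2}\omega+(I-V)^{1/2}Z$, with $Z$ an independent standard Gaussian, has $M=V$. For other priors, a signal about some directions can leak information about uncorrelated directions through nonlinear dependence.

Write $P_W$ for the orthogonal projection onto a subspace $W$, and $h$ for differential entropy within $W$. For a prior with a density, define
\[
\rho(\mu)=\inf_{W\ne\{0\}}\frac{\exp\big(h(P_W\omega)/\dim W\big)}{\sqrt{2\pi e}}\in[0,1],
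\qquad
c(\rho)=\max_{0\le\tau\le1}\big\{\tau\rho^2-\tau^2(1-\rho^2)\big\}.
\]
Explicitly, $c(\rho)=\rho^4/(4-4\rho^2)$ if $\rho^2\le2/3$, and $c(\rho)=2\rho^2-1$ otherwise. The Gaussian has $\rho=c(\rho)=1$.

A \emph{conditional sampling oracle} takes orthonormal vectors $b_1,\dots,b_k$ and draws $\langle b_k,\omega\rangle$ given the values of $\langle b_l,\omega\rangle$ for $l<k$. This is stronger than the plain sampling oracle of \cite{LRSYZ}. For a log-concave density, each call is itself a log-concave sampling problem, of the kind treated in \cite{LV}. We regard semidefinite programming and eigendecomposition as polynomial-time primitives.

\begin{theorem}\label{thm:round}
Let $\mu$ be isotropic with a density, with $\rho(\mu)\ge\rho>0$ and $\E\|\omega\|^4\le\kappa<\infty$. Then, for any number of types,
\[
c(\rho)\,\Rs\le\Rm\le\Rs .
\]
For fixed $\rho$ and $\varepsilon>0$, Algorithm \ref{alg} runs in time $\mathrm{poly}(n,d,\kappa,1/\delta)$ with a conditional sampling oracle. With probability $1-\delta$, its menu earns at least $(1-\varepsilon)c(\rho)\Rs$, however the buyers break ties. Each experiment on the menu can be run within the same time bound.
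\end{theorem}

\begin{corollary}\label{cor:lc}
There is a universal constant $c_*>0$ such that, for every log-concave prior, $\Rm\ge c_*\Rs$, and Algorithm \ref{alg} finds a $c_*$-approximate menu with probability $1-\delta$ in time $\mathrm{poly}(n,d,1/\delta)$.
\end{corollary}
\begin{proof}
Marginals of an isotropic log-concave vector are isotropic and log-concave, and $\E\|\omega\|^4=O(d^2)$. The slicing theorem of Klartag and Lehec \cite{KL} states that every isotropic log-concave density on $\R^k$ is bounded by $L_0^k$, for a universal constant $L_0$. Its entropy is then at least $-k\log L_0$. Thus $\rho(\mu)\ge1/(L_0\sqrt{2\pi e})$.
\end{proof}

A recent preprint \cite{OAI} claims the sharp bound $h\ge k$ for these densities. Granting it, we may take $\rho^2=e/(2\pi)$, so that $c(\rho)>0.082$ and $c_*=1/13$. Only this numerical value depends on that preprint.

The algorithm does not try to eliminate leakage. Instead, it makes the leakage the same in every product, so that it cancels from the incentive constraints. The products are built from experiments of the following kind. Call a family $(E_W)$, indexed by the subspaces of $\R^d$, \emph{$(\alpha,\beta)$-selective} if all unit vectors $\theta$ satisfy
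\[
\theta^\top M(E_W)\theta\ge\alpha\ \text{ when }\theta\in W,\qquad\theta^\top M(E_W)\theta\le\beta\ \text{ when }\theta\perp W .
\]
Below, $\sym(A)=(A+A^\top)/2$.

\begin{algorithm}[t]
\caption{Rounding the Gaussian Semidefinite Program}\label{alg}
\textbf{Parameters:} Accuracy $\eta<\rho/3$ and number of rounds $T$. Let $\tau$ attain $c(\rho)$, and set
\[
\alpha=\tau(\rho-3\eta)^2,\qquad\beta=\eta^2+\tau^2\big(1-(\rho-3\eta)^2\big).
\]
\begin{enumerate}
\item Solve \eqref{eq:sdp} to obtain $\{V_i,t^i\}$. Set $M_i^*=\beta I+(\alpha-\beta)V_i$.
\item Set $D=0$. For $r=1,\dots,T$: let $\mathbf b_r$ be an eigenbasis of $D$ in order of decreasing eigenvalue, draw $(\omega_r,G_r)$ from the coupling of Lemma \ref{lem:couple} for $\mathbf b_r$, and add $(\rho-\eta)I-\sym(\omega_rG_r^\top)$ to $D$.
\item Set $\widehat C=\frac1T\sum_r\omega_rG_r^\top$. Define $(E_W)$ as in Lemma \ref{lem:select}, using $\widehat C$ and the uniform mixture of the $T$ couplings.
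\item For each type $i$, reset $D=0$. For $r=1,\dots,T$: let $W_{i,r}$ be the span of the eigenvectors of $D$ with positive eigenvalue, draw a signal of $E_{W_{i,r}}$ and two independent states $\omega,\omega'$ from its posterior, and add $M_i^*-\sym(\omega\omega'^\top)$ to $D$.
\item Let $E^i$ announce a uniformly random $r\in[T]$ and run $E_{W_{i,r}}$. Price it at $(1-\eta)(\alpha-\beta)t^i$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:round}]
We use four lemmas. The first converts entropy into correlation with a Gaussian vector.

\begin{lemma}\label{lem:couple}
For each $\eta>0$ and each ordered orthonormal basis $b_1,\dots,b_d$, there is a coupling of $\omega\sim\mu$ and $G\sim\mathcal N(0,I)$ such that
\[
\sum_{k\le l}\E\big[\langle b_k,\omega\rangle\langle b_k,G\rangle\big]\ge l(\rho-\eta)\qquad\text{for all }l\le d .
\]
Either vector can be sampled given the other with $Kd$ oracle calls, where $K$ depends only on $\eta$.
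\end{lemma}

The second shows that noisy views of such a Gaussian vector are selective.

\begin{lemma}\label{lem:select}
Couple any isotropic $\omega$ with $G\sim\mathcal N(0,I)$, and let $C=\E[\omega G^\top]$. Suppose that $\|\widehat C-C\|_{\mathrm{op}}\le\eta$ and $\sym(\widehat C)\succeq(\rho-2\eta)I$, where $0\le\eta<\rho/3$. Let $E_W$ draw $G$ given $\omega$, draw an independent $Z\sim\mathcal N(0,I)$, and release only
\[
s=P_L\big(\sqrt\tau\,G+\sqrt{1-\tau}\,Z\big),\qquad L=\{v:\widehat Cv\in W\}.
\]
This family is $(\alpha,\beta)$-selective, with $\alpha,\beta$ as in Algorithm \ref{alg}.
\end{lemma}

The third is Blackwell's approachability argument \cite{Bla}, which drives both loops of the algorithm.

\begin{lemma}\label{lem:steer}
Let $\Pi$ be either the identity map or the positive part of a symmetric matrix. Let $X_1,\dots,X_T$ be random symmetric matrices with partial sums $D_r$ and $\E\|X_r\|_F^2\le B$. If $\langle\Pi(D_{r-1}),\E[X_r\mid\mathrm{past}]\rangle\le0$ for all $r$, then $\E\|\Pi(D_T/T)\|_F^2\le B/T$.
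\end{lemma}

The fourth turns any selective family into a menu.

\begin{lemma}\label{lem:menu}
Let $\mu$ be isotropic with $\E\|\omega\|^4\le\kappa$, and let $(E_W)$ be $(\alpha,\beta)$-selective with $\alpha>\beta$. For any $\eta\in(0,1)$ and a suitable $T=O(n^3\kappa/(\eta^4\delta))$, Steps 1, 4 and 5 produce, with probability $1-\delta/2$, a menu with revenue at least
\[
\big((1-\eta)(\alpha-\beta)-2\eta\big)\Rs .
\]
In particular, $\Rm\ge(\alpha-\beta)\Rs$.
\end{lemma}

It remains to check the hypotheses of Lemma \ref{lem:select}. Let $X_r$ be the increment in round $r$ of Step 2. Let $\lambda_1\ge\dots\ge\lambda_d\ge0$ be the eigenvalues of the positive part $D_+$ at the start of that round, and put $\lambda_{d+1}=0$. Summation by parts and Lemma \ref{lem:couple} give
\[
\langle D_+,\E[X_r\mid\mathrm{past}]\rangle=\sum_{l=1}^d(\lambda_l-\lambda_{l+1})\sum_{k\le l}\Big(\rho-\eta-\E\big[\langle b_k,\omega\rangle\langle b_k,G\rangle\big]\Big)\le0 .
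\]
Since $\kappa\ge d^2$, Cauchy--Schwarz gives $\E\|\omega_rG_r^\top\|_F^2=O(\kappa)$. By Lemma \ref{lem:steer}, the positive part of $(\rho-\eta)I-\sym(\widehat C)$ has expected squared Frobenius norm $O(\kappa/T)$.

The matrix $C$ of the mixed coupling is the average of the conditional means of the $\omega_rG_r^\top$. So $\widehat C-C$ is an average of martingale differences, and it too has expected squared norm $O(\kappa/T)$. By Markov's inequality, with $T$ as in Lemma \ref{lem:menu}, both norms are at most $\eta$ with probability $1-\delta/2$. Lemmas \ref{lem:select} and \ref{lem:menu} then apply. The resulting ratio tends to $c(\rho)$ as $\eta\to0$, which proves both revenue claims.

Finally, Step 4 can be implemented. The pair $(G,s)$ is jointly Gaussian, so we can draw $s$ and then two conditionally independent copies of $G$. The index of the coupling in the mixture is independent of $G$. For each copy, we therefore choose an index uniformly and draw the state given $G$ by Lemma \ref{lem:couple}.
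\end{proof}

\subsection{Proof of Lemma \ref{lem:couple}: From Entropy to Correlation}
We use the Knothe--Rosenblatt coupling. The entropy estimate is the one found in transport proofs of entropy inequalities \cite{Tal,Rio}.

Write $X_k=\langle b_k,\omega\rangle$. Let $F_k$, $p_k$ and $H_k$ be the distribution function, density and entropy of $X_k$ given $X_1,\dots,X_{k-1}$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. The variables $U_k=F_k(X_k)$ are independent and uniform, so the variables $G_k^*=\Phi^{-1}(U_k)$ are independent standard normals.

Condition on $X_1,\dots,X_{k-1}$. Then $X_k=\psi(G_k^*)$ for the nondecreasing map $\psi=F_k^{-1}\circ\Phi$. Differentiating $F_k\circ\psi=\Phi$ gives $p_k(\psi(z))\psi'(z)=\varphi(z)$ for almost every $z$. Gaussian integration by parts and Jensen's inequality yield, conditionally,
\[
\E[X_kG_k^*]=\int\varphi\,d\psi\ \ge\ \E\,\psi'(G_k^*)\ \ge\ \exp\big(\E\log\psi'(G_k^*)\big)=\frac{e^{H_k}}{\sqrt{2\pi e}} .
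\]
The chain rule for entropy gives $\sum_{k\le l}\E H_k=h(X_1,\dots,X_l)$. Removing the conditioning and applying Jensen's inequality again,
\[
\frac1l\sum_{k\le l}\E[X_kG_k^*]\ \ge\ \frac{\exp\big(h(X_1,\dots,X_l)/l\big)}{\sqrt{2\pi e}}\ \ge\ \rho .
\]

To avoid evaluating $F_k$, we use ranks. Given $\omega$, draw $K-1$ fresh samples from $F_k$, and let $J_k$ be the number that fall below $X_k$. With independent uniform $\xi_k\in[0,1]$, set
\[
G_k=\Phi^{-1}\big((J_k+\xi_k)/K\big),\qquad G=\sum_kG_kb_k .
\]
Given $\omega$, the $J_k$ are independent with laws $\mathrm{Bin}(K-1,U_k)$. So the pairs $(U_k,J_k)$ are independent, with a common law that depends only on $K$. By exchangeability, $J_k$ is uniform on $\{0,\dots,K-1\}$. Hence $G$ is exactly standard Gaussian.

As $K\to\infty$, the difference $G_k-G_k^*$ tends to zero in probability. It also does so in $L^2$, since both variables are standard normal. Choose $K$ with $\E(G_k-G_k^*)^2\le\eta^2$. Since $\E X_k^2=1$, we get $\E[X_kG_k]\ge\E[X_kG_k^*]-\eta$, as required.

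To sample in the other direction, recover $J_k=\lfloor K\Phi(G_k)\rfloor$. Given $G$, the $U_k$ are independent, and $U_k$ is distributed as the $(J_k+1)$th smallest of $K$ uniform variables. So, for $k=1,\dots,d$ in turn, let $X_k$ be the $(J_k+1)$th smallest of $K$ draws from $F_k$. \qed

\subsection{Proof of Lemma \ref{lem:select}: Leakage Is of Second Order}
Fix a unit vector $\theta$, and expand $\E[\langle\theta,\omega\rangle\mid G]$ in Hermite polynomials. This function has mean zero, second moment at most one, and linear part $\langle C^\top\theta,G\rangle$. Its terms of degree two and higher thus have total squared norm at most $1-\|C^\top\theta\|^2$.

Use an orthonormal basis adapted to $L$. Conditioning on $s$ maps a product Hermite polynomial $H(G)$ of degree $k$ to $\tau^{k/2}H(s)$ if it involves only coordinates in $L$, and to zero otherwise. Since $s$ is standard Gaussian on $L$, and is independent of $\omega$ given $G$, orthogonality gives
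\begin{equation}\label{eq:hermite}
\tau\|P_LC^\top\theta\|^2\ \le\ \theta^\top M(E_W)\theta\ \le\ \tau\|P_LC^\top\theta\|^2+\tau^2\big(1-\|C^\top\theta\|^2\big).
\end{equation}
The hypotheses imply that all singular values of $\widehat C$ are at least $\rho-2\eta$, and that those of $C$ are at least $\rho-3\eta$.

If $\theta\in W$, then $v=\widehat C^{-1}\theta$ lies in $L$, and
\[
\|P_L\widehat C^\top\theta\|\ge\frac{\langle v,\widehat C^\top\theta\rangle}{\|v\|}=\frac1{\|v\|}\ge\rho-2\eta .
\]
So $\|P_LC^\top\theta\|\ge\rho-3\eta$, and the left side of \eqref{eq:hermite} is at least $\alpha$.

If $\theta\perp W$, then $\langle v,\widehat C^\top\theta\rangle=\langle\widehat Cv,\theta\rangle=0$ for all $v\in L$. So $\|P_LC^\top\theta\|\le\eta$, and the right side of \eqref{eq:hermite} is at most $\beta$. \qed

\subsection{Proofs of Lemmas \ref{lem:steer} and \ref{lem:menu}: Equalizing the Leakage}
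\begin{proof}[Proof of Lemma \ref{lem:steer}]
The norm $\|\Pi(D)\|_F$ is the distance from $D$ to a cone, either $\{0\}$ or the negative semidefinite matrices. This cone contains $D-\Pi(D)$. Hence $\|\Pi(D_r)\|_F\le\|\Pi(D_{r-1})+X_r\|_F$. Squaring and taking expectations shows that $\E\|\Pi(D_r)\|_F^2$ grows by at most $B$ in each round.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:menu}]
In a round of Step 4, split $D=D_+-D_-$ into its positive and negative parts. The chosen subspace $W$ is the range of $D_+$. Selectivity and $\beta I\preceq M_i^*\preceq\alpha I$ give
\[
\langle D,M(E_W)\rangle\ \ge\ \alpha\tr D_+-\beta\tr D_-\ \ge\ \langle D,M_i^*\rangle .
\]
The two posterior draws satisfy $\E[\omega\omega'^\top]=M(E_W)$ and $\E\|\omega\omega'^\top\|_F^2\le\kappa$. By Lemma \ref{lem:steer} with $\Pi$ the identity, the average increment has expected squared norm $O(\kappa/T)$.

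Because $E^i$ announces $r$, we have $M(E^i)=\frac1T\sum_rM(E_{W_{i,r}})$. Thus $M_i^*-M(E^i)$ is the average of the conditional means of the increments. It differs from the average increment by an average of martingale differences, so $\E\|M_i^*-M(E^i)\|_F^2=O(\kappa/T)$. By Markov's inequality and a union bound, with probability $1-\delta/2$,
\[
\|M_i^*-M(E^i)\|_F\le\eta^2/n\qquad\text{for all }i .
\]

Now consider the table
\[
g_{ij}=\langle Q_i,M_j^*\rangle=\beta\tr Q_i+(\alpha-\beta)\langle Q_i,V_j\rangle .
\]
Its first term is nonnegative and does not depend on $j$. So the prices $(\alpha-\beta)t^i$ are feasible for it. The true gains differ from this table by at most $\zeta_i=\eta^2\tr Q_i/n$. By \eqref{eq:chain}, $\sum_if_i\tr Q_i=\Rf\le n\Rs$. Lemma \ref{lem:disc} with $\lambda=\eta$ gives the stated revenue. Letting $\eta\to0$ with the family fixed gives the last claim.
\end{proof}

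\subsection{Subgaussian Priors and Noisy Projections}
Lemma \ref{lem:menu} has two further consequences. The first needs no density, and so covers discrete data.

\begin{proposition}
Let $\mu$ be isotropic, with $\Pr(|\langle v,\omega\rangle|>x)\le2e^{-x^2/(2\sigma^2)}$ for all unit vectors $v$ and all $x\ge0$. Then $\Rm=\Omega(\sigma^{-4})\,\Rs$.
\end{proposition}
\begin{proof}
Van Handel \cite{vH} shows that such a vector can be coupled with $G\sim\mathcal N(0,I)$ so that $\omega=C_0\sigma\,\E[G\mid\omega]$, for a universal constant $C_0$. Then $\E[\omega G^\top]=\rho I$ with $\rho=1/(C_0\sigma)$. Apply Lemma \ref{lem:select} with $\eta=0$, then Lemma \ref{lem:menu}, and note that $c(\rho)\ge\rho^4/4$.
\end{proof}

The second shows that simple products suffice when $\mu$ satisfies a Poincar\'e inequality, meaning that $\Var\phi(\omega)\le C_P\,\E\|\nabla\phi(\omega)\|^2$ for all smooth $\phi$. By the recent proofs of the Kannan--Lov\'asz--Simonovits conjecture \cite{BK,BKL,SZ}, one constant $C_P$ works for all isotropic log-concave priors.

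\begin{proposition}
Let $\mu$ be isotropic with Poincar\'e constant $C_P$, and let $\tau=1/(6C_P^2)$. Let $E_W$ release $s=\sqrt\tau P_W\omega+Z$, where $Z$ is standard Gaussian on $W$. Menus whose products announce a random $W$ and run $E_W$ can earn any revenue below $\Rs/(12C_P^2)$.
\end{proposition}
\begin{proof}
For a unit vector $\theta\in W$, the best linear predictor gives $\theta^\top M(E_W)\theta\ge\tau/(1+\tau)$.

Now let $\theta\perp W$ be a unit vector. For bounded $\psi$, put $\phi(x)=\E\,\psi(\sqrt\tau P_Wx+Z)$. Then
\[
\nabla^2\phi(x)=\tau\,\E\big[\psi(\sqrt\tau P_Wx+Z)(ZZ^\top-P_W)\big].
\]
Since $\Var(Z^\top AZ)\le2\|A\|_F^2$ for every matrix $A$, Cauchy--Schwarz gives $\E\|\nabla^2\phi(\omega)\|_F^2\le2\tau^2\,\E\psi(s)^2$. The vector $v=\E\nabla\phi(\omega)$ lies in $W$, so $\langle v,\omega\rangle$ is uncorrelated with $\langle\theta,\omega\rangle$. Applying the Poincar\'e inequality twice,
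\[
\big(\E[\langle\theta,\omega\rangle\psi(s)]\big)^2\le\Var\big(\phi(\omega)-\langle v,\omega\rangle\big)\le C_P\,\E\|\nabla\phi(\omega)-v\|^2\le2C_P^2\tau^2\,\E\psi(s)^2 .
\]
Taking the supremum over $\psi$ gives $\theta^\top M(E_W)\theta\le2C_P^2\tau^2$.

Since $C_P\ge1$, the family is selective with $\alpha-\beta\ge\tau-3C_P^2\tau^2=1/(12C_P^2)$. A Poincar\'e inequality implies finite fourth moments, so Lemma \ref{lem:menu} applies.
\end{proof}

Some assumption on the prior is necessary. We prove the following in Appendix \ref{app}.

\begin{proposition}\label{prop:gap}
For every $n$ and $\varepsilon>0$, there are an isotropic prior and $n$ types with squared loss for which $0<\Rm\le(1+\varepsilon)\Rs/n$.
\end{proposition}

\section{Conclusion}\label{sec:conc}
We studied data pricing when both the data and the decision are high-dimensional. In general, no efficient algorithm improves on the guarantee of a single price unless $\mathrm P=\mathrm{NP}$, even for shortest paths under a Gaussian prior. Under squared loss, the Gaussian SDP determines the optimal revenue up to a universal constant for every log-concave prior, and it can be rounded efficiently. We do not know the best constant, whether a $(1-\varepsilon)$-approximation is possible for these priors, or whether plain samples can replace conditional ones.

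\appendix
\section{Proof of Proposition \ref{prop:gap}: Arbitrary Priors}\label{app}
Let $d$ be a power of two, and let $\omega$ be uniform on the $2d$ vectors $\pm\sqrt d\,e_k$. This prior is isotropic, and every posterior mean $m$ has $\|m\|_1\le\sqrt d$.

Take a Hadamard basis of $\R^d$, whose vectors have entries $\pm d^{-1/2}$. Assign each basis vector independently and uniformly to one of $n$ groups, and let $P_i$ project onto the span of group $i$. Then $\E P_i=I/n$, and each entry of $P_i$ is a sum of $d$ independent terms of size at most $1/d$. Fix $\eta>0$. For large $d$, Hoeffding's inequality and a union bound give an assignment in which all entries of every $P_i-I/n$ are at most $\eta$ in absolute value.

Use geometric weights, and set $Q_i=w_inP_i/d$. The ranges of the $P_i$ are orthogonal, so $V_i=P_i$ and $t^i=\tr Q_i$ are feasible in \eqref{eq:sdp}. Thus $\Rs\ge(1-n\eta)\Sur$.

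On the other hand, $|m^\top(P_i-I/n)m|\le\eta\|m\|_1^2\le\eta d$. With $q(E)=\tr M(E)/d\in[0,1]$, this gives
\[
|g(E,i)-w_iq(E)|\le n\eta\qquad\text{for every experiment }E .
\]
Apply Lemma \ref{lem:disc} to any direct menu, with $g'_{ij}=w_iq(E^j)$. Relabel the items by the types that choose them under $g'$, and apply Lemma \ref{lem:one}. We obtain $(1-\lambda)\Rm-2n\eta/\lambda\le\Mon$. Now choose $\Lambda$ large in \eqref{eq:geo}, set $\lambda=\sqrt\eta$, and take $\eta$ small. \qed

\end{document}
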